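# Finite-time blow-up for the Derrida–Lebowitz–Speer–Spohn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every sufficiently large dimension, we construct smooth, strictly positive periodic data for which the DLSS (quantum drift-diffusion) equation becomes singular in finite time. The density stays bounded away from zero and blows up self-similarly at one point. For each $p>1$, its $L^p$ norm can blow up if the dimension is large enough. In contrast, the one-dimensional equation with mobility $\rho^\alpha$, $\alpha\ge5/3$, has global smooth positive solutions.

## 1. Introduction

The DLSS equation [DLSS]

$$\partial_t\rho=-\sum_{i,j=1}^d\partial_i\partial_j\big(\rho\,\partial_i\partial_j\log\rho\big)\tag{1}$$

is the Wasserstein gradient flow of the Fisher information. A basic question, going back to Bleher, Lebowitz and Speer [BLS], is whether smooth positive data give global smooth solutions. The best previous results are the following.

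- Classical solutions exist locally in time, and globally near constants [BLS, BG]. For $d=1$ they stay smooth as long as they stay positive [BLS].
- Global nonnegative weak solutions exist [JP, JM08, GST]. For $d\le3$ they are unique in a natural class [F].
- Matthes, Savaré and Schlichting [MaSS] constructed a canonical Hellinger-contractive semigroup extending the local classical flow, on convex domains in every dimension.
- The integral $\int\rho^p$ is a Lyapunov functional for $1<p<(\sqrt d+1)^2/(d+2)$ [JM08].
- Mielke, Schlichting and Stephan [MiSS] derived the one-dimensional equation with mobility $\rho^\alpha$ from chemical reactions. For $\alpha\neq1$ they obtain weak solutions conditionally on boundedness, and for $\alpha>2$ also on positivity.

To my knowledge, no singularity arising from smooth positive data was known in any dimension. The usual suspect has been the formation of vacuum. We show that global regularity fails through concentration instead. Write $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

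**Theorem 1.** There are numbers $a_j\in(0,1)$ with $a_j\to0$, and integers $d_j$, with the following property. For each $d\ge d_j$ there is $\kappa=\kappa_{j,d}>0$, with $\kappa_{j,d}/d\to1-a_j$ as $d\to\infty$, such that:

**(a)** There is a radial real-analytic function $Y$ on $\mathbb R^d$, with $Y(\xi)=-\kappa\log|\xi|+O(|\xi|^{-4})$ at infinity, for which
$$\rho_*(t,x)=|t|^{-\kappa/4}\exp Y\big(x/|t|^{1/4}\big)$$
solves (1) for $t<0$.

**(b)** There is a smooth positive solution $\rho$ of (1) on $[-T,0)\times\mathbb T^d$, for some $T>0$, such that $\log(\rho/\rho_*)$ extends continuously to $[-T,0]\times[-\frac12,\frac12]^d$. In particular, on this cube,
$$c\,(|t|+|x|^4)^{-\kappa/4}\le\rho(t,x)\le C\,(|t|+|x|^4)^{-\kappa/4}.$$

**(c)** Statement (b) remains true if $\operatorname{div}(\vartheta\nabla\rho+\rho\nabla V)$ is added to the right side of (1), for any $\vartheta\ge0$ and smooth periodic $V$. Equation (1) also has a smooth positive solution on $[-T,0)\times\mathbb R^d$ with exponential spatial decay and the same singularity at the origin.

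Given $p>1$, choose $j$ with $p(1-a_j)>1$. Then $\|\rho(t)\|_{L^p}\to\infty$ for all large $d$. So no $L^p$ estimate with $p>1$ holds in all dimensions, and the shrinking of the range in [JM08] as $d\to\infty$ cannot be avoided.

The solution in (b) is even in each coordinate, so it satisfies Neumann conditions on the cube. Hence the semigroup of [MaSS] preserves neither smoothness nor boundedness.

Some restriction on the dimension is necessary. The density cannot blow up for $d\le3$, and a singularity as in (b) is impossible for $d\le8$ (Section 6). Our thresholds $d_j$ are not explicit, we do not claim stability, and we do not settle whether (1) can form vacuum.

For the model of [MiSS] we answer the regularity question positively, in a range containing the mass-action case $\alpha=2$.

**Theorem 2.** Let $\alpha\ge5/3$. For every smooth positive datum on $\mathbb T$, the equation $\partial_t\rho=-\partial_{xx}(\rho^\alpha\partial_{xx}\log\rho)$ has a unique global smooth positive solution. It is bounded above and away from zero uniformly in time.

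**Method.** As $d\to\infty$, the profile equation degenerates to a first-order ODE. A solution of this ODE need not persist for finite $d$, because the neglected terms create two growing modes at infinity. We select exponents for which a real solution stays bounded in a wide complex sector (Section 3). We then solve the full equation along a complex contour on which it is coercive, and return to the real axis by the Phragmén–Lindelöf principle (Section 4).

Two ingredients are familiar. Detecting an exponentially small term through a divergent series is classical in exponential asymptotics [KS]. Localising a profile by tuning finitely many unstable modes is standard in blow-up theory; see for example [CRS]. We prove the versions we need.

## 2. The profile equation

For $y=\log\rho$, equation (1) reads $\partial_ty+\mathcal P(y)=0$, where

$$\mathcal P(y)=\Delta^2y+2\nabla y\cdot\nabla\Delta y+|D^2y|^2+D^2y(\nabla y,\nabla y).$$

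Let $y$ be radial, and put $m=d-4$, $\theta=r\partial_r$ and $g=\theta y$. The field $\operatorname{div}(\rho D^2y)$ is radial, with component $\rho r^{-3}[(\theta+m+g)\theta g-g^2-2(m+2)g]$. Therefore

$$\mathcal P(y)=r^{-4}(\theta+m+g)\big[(\theta+m+g)\theta g-g^2-2(m+2)g\big].$$

For $y_*=\log\rho_*$ we have $\partial_ty_*=(\kappa+g)/(4|t|)$. Set

$$\varepsilon=\frac4m,\qquad \kappa=m(1-a),\qquad e^\tau=\frac{|\xi|^4}{4m^2},\qquad \xi\cdot\nabla Y=m\,(h(\tau)-1).\tag{2}$$

Writing $\partial$ or a prime for $d/d\tau$, we find that $\rho_*$ solves (1) away from $x=0$ exactly when

$$\mathcal N_\varepsilon[h]+e^\tau(h-a)=0,\tag{3}$$

where
$$\begin{aligned}\mathcal N_\varepsilon[h]&=(\varepsilon\partial+h)\big[4(\varepsilon\partial+h)h'-(h-1)(h+1+\varepsilon)\big]\\&=4\big(\varepsilon^2h'''+2\varepsilon hh''+\varepsilon h'^2+h^2h'\big)-\varepsilon(2h+\varepsilon)h'-h(h-1)(h+1+\varepsilon).\end{aligned}$$

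We seek a real solution with $h(-\infty)=1$ and $h(+\infty)=a\in(0,1)$.

## 3. The limit problem

For $\varepsilon=0$ and $\zeta=e^\tau$, equation (3) becomes

$$\tfrac43\,\zeta\,(h^3)_\zeta-h^3=a\zeta-(1+\zeta)h.\tag{4}$$

Throughout Sections 3 and 4, $s=\operatorname{Re}\tau$.

**Proposition 3.** There is a sequence $a_j\downarrow0$ such that, for $a=a_j$, equation (4) has a solution $h_0(\tau)>0$ on $\mathbb R$ with the following properties.

1. As $\tau\to-\infty$, $h_0=1+b_*e^{\tau/2}+O(e^\tau)$ for some $b_*\in\mathbb R$. No other solution has this expansion.
2. The function $h_0$ extends holomorphically to a half-strip $\{s>s_*,\ |\operatorname{Im}\tau|<4\pi/5\}$. There $h_0-a$ and its first three derivatives are $O(e^{-s})$.
3. Let $\beta=8h_0h_0'-3h_0^2+1$. The equation $4h_0^2H'+(e^\tau+\beta)H=e^\tau$ has a solution that is $O(e^s)$ on the ray $\operatorname{Im}\tau=3\pi/4$ and is non-real at every real $\tau$.

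**Proof.** *Step 1: a conformal map.* On the upper half-plane $\mathbb H$ define

$$\psi(\zeta)=\zeta+3\log\zeta-\frac3\zeta-\frac1{2\zeta^2}-\frac32-3\pi i,\qquad \psi_\zeta=\Big(\frac{1+\zeta}{\zeta}\Big)^3.$$

Then $\psi(-1)=0$, and $|\psi|\to\infty$ at $0$ and $\infty$. The negative axis is mapped into $(-\infty,0]$. The positive axis is mapped increasingly onto $\mathbb R-3\pi i$.

Let $\Omega=\{\operatorname{Im}\omega>-3\pi\}\setminus(-\infty,0]$. The map $\psi:\psi^{-1}(\Omega)\to\Omega$ is a proper local biholomorphism, hence a covering. Since $\Omega$ is simply connected, the inverse of $\psi|_{(0,\infty)}$ continues to an inverse branch $Z:\Omega\to\mathbb H$.

We claim that $Z(\omega)\to-1$ as $\omega\to0$. Since $\frac{d}{d\phi}\operatorname{Im}\psi(e^{i\phi})=8\cos^4(\phi/2)$, the open upper unit semicircle is mapped into $\Omega$, and $Z\circ\psi$ is the identity on it. So the cluster set of $Z$ at $0$ contains $-1$. This set is connected and consists of zeros of $\psi$, which proves the claim.

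Define
$$q(\omega)=\omega\,\frac{Z^2(Z-3)}{(1+Z)^4}.$$
As a function of $Z$, this is holomorphic at $-1$ with value $1$, because $\psi(\zeta)\sim-(1+\zeta)^4/4$ there. It tends to $3/2$ at $0$ and to $1$ at $\infty$. Differentiating the explicit formula at these three points gives

$$|q(\omega)|+|\omega q_\omega(\omega)|\le C\ \text{ on }\Omega,\qquad q(\omega)\to1\ \text{ as }\omega\to0.\tag{5}$$

*Step 2: two solutions.* Put $\mu=4a^2$ and $L=3\pi/\mu$, and substitute

$$h=\frac{a\zeta}{1+\zeta}(1+u)^{1/3},\qquad w=\frac{\psi(\zeta)}{\mu}.\tag{6}$$

The positive $\zeta$-axis becomes the line $\operatorname{Im}w=-L$, and (4) becomes

$$u_w=3\big(1-(1+u)^{1/3}\big)+\frac{3q(\mu w)}{4w}(1+u)=:-u+f(w,u).\tag{7}$$

For $|u|\le\frac12$ we have $|f|\le C(|u|^2+|w|^{-1})$ and $|f_u|\le C(|u|+|w|^{-1})$, uniformly in $L$.

Fix a large constant $K$ and take $L>2K$. Let $\nu_+=e^{3\pi i/4}$ and $\nu_-=-1$. Let $U_\pm$ be the set of $w$ whose ray $w+\nu_\pm[0,\infty)$ lies in $\{\operatorname{Im}w\ge-L,\ |w|>K\}\setminus(-\infty,0]$. Consider

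$$u(w)=-\nu_\pm\int_0^\infty e^{\nu_\pm r}f\big(w+\nu_\pm r,\,u(w+\nu_\pm r)\big)\,dr.\tag{8}$$

For large $K$, the right side is a contraction on a fixed small sup-norm ball of functions continuous on $U_\pm$ and holomorphic inside. Its fixed points $u_\pm$ solve (7). By (5), and by differentiating (8) at fixed $w$,

$$|u_\pm|+|L\,\partial_Lu_\pm|\le C/K,\tag{9}$$

with $C$ independent of $K$ and $L$. Let $h_\pm$ be the corresponding solutions of (4).

The set $U_-$ contains the line $\operatorname{Im}w=-L$, on which (7) has real coefficients. Hence $h_-$ is real and positive for all $\zeta>0$.

The set $U_+$ contains $\{\operatorname{Im}w>K\}$ and $\{\operatorname{Im}w\ge-L,\ \operatorname{Re}w+\operatorname{Im}w\ge2K\}$. For large $\zeta\in\mathbb H$ we have $\psi(\zeta)\sim\zeta$ and $\operatorname{Im}\psi>-3\pi$. Thus, for large $R$, the map $\psi/\mu$ sends
$$\Sigma=\{|\zeta|>R,\ 0\le\arg\zeta<7\pi/8\}$$
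into $U_+$, and $Z\circ\psi=\mathrm{id}$ on $\Sigma$ by continuation. So $h_+$ is bounded and holomorphic on $\Sigma$. By (6), (7) and (9), $\partial_ah_+=O(|\zeta|)$ there.

*Step 3: the two solutions differ.* Let $D=u_+-u_-$ and $w_0=4K-2iK$. We claim that $D(w_0)$ has a nonzero limit as $L\to\infty$.

Apply dominated convergence and (5) to the Picard iterates of (8). This gives $u_\pm(w_0)\to u_\pm^\infty(w_0)$, where $u^\infty_\pm$ solves (8) with $q\equiv1$. That equation needs no slit, so $u_\pm^\infty$ is defined outside the half-strip $\{|w|\le K\}-\nu_\pm[0,\infty)$.

These two domains cover a neighbourhood of infinity and overlap there in two components. One contains the far negative axis. On that axis both solutions are small, so both satisfy (8) with $\nu_-$, and they coincide. The other component lies in the wedge
$$\{\operatorname{Im}w<-K,\ \operatorname{Re}w+\operatorname{Im}w>\sqrt2K\},$$
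which contains $w_0$.

If $u_+^\infty(w_0)=u_-^\infty(w_0)$, the solutions coincide on this wedge too. They then glue to a bounded holomorphic function $u$ near infinity. So $F=(1+u)^{1/3}=\sum_{n\ge0}F_nw^{-n}$ converges for large $w$ and satisfies
$$F=1-\tfrac13(F^3)_w+\frac{F^3}{4w}.$$
Thus $F_0=1$ and $F_{n+1}=(\frac n3+\frac14)[F^3]_n$, where $[\,\cdot\,]_n$ is the coefficient of $w^{-n}$. All $F_n$ are positive, and $F_{n+1}\ge nF_n$. The series therefore diverges, a contradiction.

*Step 4: their difference rotates with $L$.* The segment $w(r)=2K+(1-i)r$, $2K\le r\le L$, lies in $U_+\cap U_-$. It joins $w_0$ to the line $\operatorname{Im}w=-L$. On it $D_w=-pD$, where
$$p=1-\int_0^1f_u(w,u_-+\sigma D)\,d\sigma.$$
By (5) and (9), $|p-1|+|L\partial_Lp|\le C/K$. For large $L$, a continuous argument of $D(w(L))\ne0$ is

$$\Theta(L)=\arg D(w_0)+\int_{2K}^L(\operatorname{Re}p-\operatorname{Im}p)(w(r))\,dr.$$

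Step 3 and (9) give $\Theta_L=1+O(1/K)+O_K(1/L)$. With $K$ fixed large, $\Theta_L\ge\frac12$ for all large $L$. Hence there are $L_j\uparrow\infty$ with $\Theta(L_j)\in2\pi\mathbb Z$. Put $a_j=(3\pi/(4L_j))^{1/2}$.

*Step 5: conclusion.* Let $\zeta_1(L)>0$ correspond to $w(L)$. For $a=a_j$, the value $h_+(\zeta_1)$ is real and exceeds $h_-(\zeta_1)$. Let $h_0$ be the real solution through this value.

On $[\zeta_1,\infty)$ we have $h_0=h_+$. By reflection, $h_0$ is bounded and holomorphic for large $s$ and $|\operatorname{Im}\tau|<7\pi/8$. Cauchy's estimates and (4) give property 2.

For property 3, take $H=\partial_ah_+|_{a=a_j}$, continued by its linear equation. The function $\operatorname{Im}u_+(w(L))=|D|\sin\Theta$ has a simple zero at $L_j$. Hence so does $\operatorname{Im}h_+(\zeta_1(L);a(L))$. Since $\partial_\zeta h_+$ is real there, $H$ is non-real at $\zeta_1$. On the real axis $\operatorname{Im}H$ solves a homogeneous first-order equation, so it never vanishes.

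Now continue $h_0$ towards $\zeta=0$. It stays above $h_->0$. It is also bounded above, since (4) gives $h_\zeta>0$ whenever $h^2\ge1+\zeta_1$ and $\zeta\le\zeta_1$. So it exists for all $\zeta>0$.

Let $u_0$ correspond to $h_0$ under (6). For $0<\zeta<3$ the coefficient $q(\mu w)/w$ is negative, so
$$(u_0-u_-)_w\le-3\big[(1+u_0)^{1/3}-(1+u_-)^{1/3}\big]<0.$$
Since $u_-$ is bounded, $u_0\to\infty$ as $\operatorname{Re}w\to-\infty$. Equivalently, $\zeta/h_0\to0$.

The function $E=h_0^2-1$ satisfies
$$2E'=E-\zeta+a\zeta/h_0.$$
Variation of constants first gives $E\to0$ as $\tau\to-\infty$. The forcing is then $O(e^\tau)$, so $E=2b_*e^{\tau/2}+O(e^\tau)$. The difference of two such solutions satisfies $2\tilde E'=(1+O(e^\tau))\tilde E$. It can be $O(e^\tau)$ only if it vanishes. ∎

## 4. Profiles in large finite dimension

Fix $a_*=a_j$, with $h_0,b_*,\beta,H$ as in Proposition 3. Constants may depend on $j$. They do not depend on $\varepsilon$ unless indicated.

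### 4.1. Solutions regular at the origin

Put $z=e^{\tau/2}$ and seek $h=1+u$ with $u=bz+\sum_{n\ge2}u_nz^n$. The linear part of $\mathcal N_\varepsilon[1+u]$ multiplies $z^n$ by
$$\lambda_n=(1+\varepsilon n/2)(n-1)\big(2+\varepsilon(n+1)\big).$$
Here $\lambda_1=0$, and $\lambda_n\ge\frac12(n+\varepsilon n^2)$ for $n\ge2$. The remaining terms of (3) are $z^2(1-a+u)$ and a polynomial in $u,u',\varepsilon u''$ with no constant or linear part.

The norm $\sum(n+\varepsilon n^2)|u_n|z_0^n$ controls $u,u',\varepsilon u''$ in the algebra of power series that converge absolutely on $|z|\le z_0$. For small $z_0$, contraction in a ball of radius $Cz_0$ therefore gives a solution. This works uniformly for $\varepsilon\in[0,1]$ and $(a,b)$ in a bounded complex set.

The solution is holomorphic in $(z,a,b)$ and real for real arguments. For $|z|<z_0$ it is continuous in $\varepsilon$, because its coefficients are. At $(\varepsilon,a,b)=(0,a_*,b_*)$ it equals $h_0$, by property 1.

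We have $\partial_bh=z+O(z^2)$ uniformly. Fix $\tau_0$ so negative that $\partial_bh(\tau_0)\ge\frac12e^{\tau_0/2}$ for real $(a,b)$ near $(a_*,b_*)$. Then, for small $\varepsilon$ and small real $\delta,\eta$, there is a real solution of this form with $a=a_*+\delta$ and $h(\tau_0)=h_0(\tau_0)+\eta$. Its remaining Cauchy data
$$c_\varepsilon(\delta,\eta)=(h'-h_0',\,h''-h_0'')(\tau_0)\in\mathbb R^2$$
are bounded and Lipschitz in $(\delta,\eta)$, uniformly in $\varepsilon$.

### 4.2. A linear problem on a contour

Let $\Gamma$ consist of the real segment $[\tau_0,s_0]$, the segment from $s_0$ to $s_0+\frac{3\pi}4(1+i)$, and the horizontal ray from there to the right. Choose $s_0>s_*$ so large that

$$\operatorname{Re}\big(h_0\,d\tau/ds\big)\ge c_0>0\quad\text{on }\Gamma.\tag{10}$$

Primes denote $\tau$-derivatives along $\Gamma$. Define
$$\|F\|^2=\int_\Gamma|F|^2e^{-s}|d\tau|,\qquad \|v\|_X=\|e^\tau v\|+\|v'\|+\varepsilon\|v''\|+\varepsilon^2\|v'''\|.$$
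The space $X$ consists of the functions of finite norm with $v,v',v''$ locally absolutely continuous. We have

$$\sup_\Gamma|v|\le C\|v\|_X,\qquad \|\varepsilon v'\tilde v'\|\le C\|v\|_X\|\tilde v\|_X.\tag{11}$$

The first bound follows from $\sup|v|^2\le2\int|v||v'|$. For the second, use
$$\|v'\|_{L^4}^2\le C\|v\|_{L^\infty}\big(\|v''\|_{L^2}+\|v\|_{L^2}\big)$$
on segments of length comparable to one. Square, sum with the weight, and apply Cauchy–Schwarz.

Set
$$\mathcal L_\varepsilon v=4(\varepsilon\partial+h_0)^2v'+(e^\tau+\beta)v.$$

**Lemma 4.** Let $\varepsilon>0$ be small, $\|F\|<\infty$ and $c\in\mathbb C^2$. There is a unique $v=S_\varepsilon(F,c)\in X$ with $\mathcal L_\varepsilon v=F$ and $(v',v'')(\tau_0)=c$. It satisfies
$$\|v\|_X\le C\big(\|F\|+\varepsilon^{1/2}|c|\big).$$
Moreover, $S_\varepsilon(-\beta,0)(\tau_0)\to H(\tau_0)-1\notin\mathbb R$ as $\varepsilon\to0$.

**Proof.** Subtract from $v$ the polynomial $c_1(\tau-\tau_0)+\frac12c_2(\tau-\tau_0)^2$, cut off at distance $\varepsilon$ from $\tau_0$. This changes $\|v\|_X$ and $\|F\|$ by $O(\varepsilon^{1/2}|c|)$. So we may assume $c=0$.

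We first prove the estimate on $\Gamma_n=\Gamma\cap\{s\le n\}$, for large $n$, with the extra condition $v=0$ at the right endpoint.

*Derivatives.* Suppose $(\varepsilon\partial+h_0)f=g$ and $f(\tau_0)=0$. By (10),
$$|f(s)|\le C\varepsilon^{-1}\int_{\tau_0}^se^{-c_0(s-r)/\varepsilon}|g(r)|\,dr.$$
Young's inequality and the equation give $\|f\|+\varepsilon\|f'\|\le C\|g\|$. Applying this twice yields

$$\|v\|_X\le C\big(\|F\|+\|e^\tau v\|\big).\tag{12}$$

*Coercivity on the ray.* Take $s_1$ large and let $W=\chi v$, where $\chi$ rises smoothly from $0$ to $1$ on $[s_1,s_1+1]$. Put
$$G=4(\varepsilon\partial+a_*)^2W'+e^\tau W.$$
Property 2 and the bound $\|v\,1_{s\ge s_1}\|\le e^{-s_1}\|v\|_X$ give
$$\|G\|\le\|F\|+C(e^{-s_1}+\varepsilon)\|v\|_X.$$
On the ray, $\operatorname{Re}e^\tau=-e^s/\sqrt2$. Integration by parts gives
$$-\operatorname{Re}\int\overline WG\,ds=2\varepsilon^2|W'|^2\big|_{s=n}+8a_*\varepsilon\int|W'|^2ds+\frac1{\sqrt2}\int e^s|W|^2ds.$$
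Hence $\|e^\tau W\|\le\sqrt2\|G\|$. Fix $s_1$ large and take $\varepsilon$ small. With (12) we obtain

$$\|v\|_X\le C\|F\|+C\|v\|_{L^2(\Gamma_{s_1+1})}.\tag{13}$$

*Removing the last term.* Suppose it cannot be dropped. Then there are $\varepsilon_k\to0$, $n_k\to\infty$ and solutions with $\|v_k\|_X=1$ and $\|F_k\|\to0$. They are bounded in $H^1_{\rm loc}$, so a subsequence converges locally uniformly to some $v$.

By (13), $v\ne0$. Also $\|e^\tau v\|<\infty$ and $4h_0^2v'+(e^\tau+\beta)v=0$. But every nonzero solution of this equation grows at least like $\exp(ce^s)$ on the ray. This is a contradiction, so $\|v\|_X\le C\|F\|$ for all small $\varepsilon$ and large $n$.

*Existence and uniqueness.* On $\Gamma_n$ there is one free parameter, $v(\tau_0)$, and one endpoint condition. So uniqueness implies existence. A weak limit as $n\to\infty$ gives a solution on $\Gamma$ with the stated bound. For uniqueness on $\Gamma$, cut off a homogeneous solution on $[n-1,n]$, apply the estimate, and let $n\to\infty$.

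*The limit.* By the same compactness, each subsequential limit of $S_\varepsilon(-\beta,0)$ is a bounded solution of $\mathcal L_0v=-\beta$. The function $H-1$ solves the same equation and is $O(e^s)$. Their difference is a homogeneous solution of growth $O(e^s)$, so it vanishes. ∎

### 4.3. The nonlinear problem on the contour

Write $a=a_*+\delta$ and $h=h_0+\varphi$, with $\varphi=\delta+v$. Equation (3) becomes
$$\mathcal L_\varepsilon v=-\beta\delta+\mathcal R(\varphi),$$
where
$$\mathcal R(\varphi)=\mathcal N_0[h_0]-\mathcal N_\varepsilon[h_0+\varphi]+4(\varepsilon\partial+h_0)^2\varphi'+\beta\varphi.$$
By the expanded form of $\mathcal N_\varepsilon$, the remainder $\mathcal R$ is a combination of
$$\varepsilon,\quad\varepsilon\varphi,\quad\varepsilon\varphi',\quad\varphi^2,\quad\varphi^3,\quad\varphi\varphi',\quad\varphi^2\varphi',\quad\varepsilon\varphi\varphi'',\quad\varepsilon\varphi'^2.$$
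The coefficients are bounded, holomorphic, and real on the real axis.

Consider the complete metric space
$$\mathcal K=\{(\delta,v)\in\mathbb R\times X:\ v(\tau_0)\in\mathbb R,\ |\delta|+\|v\|_X\le\varepsilon^{1/3}\}.$$
Constants have finite norm $\|\cdot\|$. So (11) shows that on $\mathcal K$ the remainder has norm $O(\varepsilon^{2/3})$ and Lipschitz constant $O(\varepsilon^{1/3})$.

Define a map $(\delta,v)\mapsto(\tilde\delta,\tilde v)$ by
$$\tilde v=S_\varepsilon\big(\mathcal R(\delta+v),\,c_\varepsilon(\delta,\delta+v(\tau_0))\big)+\tilde\delta\,S_\varepsilon(-\beta,0),$$
where $\tilde\delta\in\mathbb R$ is chosen to make $\tilde v(\tau_0)$ real. By the last assertion of Lemma 4, this choice is unique and uniformly controlled.

The image has size $O(\varepsilon^{1/2})$, and the Lipschitz constant is $O(\varepsilon^{1/3})$. For small $\varepsilon$, the iterates $(\delta_k,v_k)$ starting from $(0,0)$ therefore converge to a fixed point. We obtain a solution $h$ of (3) along $\Gamma$, with $a=a_*+O(\varepsilon^{1/2})$. At $\tau_0$ it has the Cauchy data of a real solution from §4.1.

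### 4.4. Return to the real axis

Let $\mathcal D$ be the closed region between $\Gamma$ and its mirror image, including $[\tau_0,s_0]$. Fix $\varepsilon$. We claim that each $v_k$ extends holomorphically to a neighbourhood of $\mathcal D$, is real on the real axis, and satisfies

$$|v_k|+|v_k'|+|v_k''|\le C_{k,\varepsilon}\exp\big(C_{k,\varepsilon}e^{s/3}\big)\quad\text{on }\mathcal D.\tag{14}$$

Assume this for $v_k$. Then $v_{k+1}$ solves a linear ODE with leading coefficient $4\varepsilon^2$ and real Cauchy data at $\tau_0$. The coefficients and forcing are holomorphic and real on the real axis. This gives the extension and its reality.

The first-order system for $(v,e^{-\tau/3}v',e^{-2\tau/3}v'')$ has a matrix of size $O_\varepsilon(e^{s/3})$. Gronwall's inequality, first along the real axis and then vertically, gives (14) for $v_{k+1}$.

On $\mathcal D$ we have $\operatorname{Re}e^{\tau/2}\ge\cos(3\pi/8)\,e^{s/2}$. Apply the maximum principle to $(v_k-v_l)\exp(-\eta e^{\tau/2})$ and let $\eta\downarrow0$. By (14), reflection symmetry and (11),
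$$\sup_{\mathcal D}|v_k-v_l|\le\sup_\Gamma|v_k-v_l|\le C\|v_k-v_l\|_X.$$

Thus $h$ extends to a bounded continuous function on $\mathcal D$ that is holomorphic and solves (3) in the interior. Near the vertex $s_0$, the function $h|_\Gamma$ is the restriction of a local holomorphic solution of (3). That solution agrees with the interior extension on a boundary segment, hence also inside. Together with §4.1, we have a real-analytic real solution on all of $\mathbb R$.

Since $h$ is bounded on a half-strip, Cauchy's estimates and (3) show that $h-a$ and all its derivatives are $O(e^{-\tau})$ as $\tau\to+\infty$.

Finally take $\varepsilon=4/(d-4)$ and define $Y$ by (2). It is analytic at the origin, because $h-1$ is a convergent power series in $z=|\xi|^2/(2m)$ without constant term. With a suitable additive constant,

$$Y=-\kappa\log|\xi|+O(|\xi|^{-4}),\qquad|\nabla^kY|\le C_k(1+|\xi|)^{-k}\quad(k\ge1).\tag{15}$$

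Here $\kappa=(d-4)\big(1-a_j+O(d^{-1/2})\big)$. This proves Theorem 1(a). ∎

## 5. Periodic and finite-mass solutions

Fix $d$ and $Y$, and write $\ell=|t|^{1/4}$. By (15), the linearisation of $\mathcal P$ at $y_*$ is
$$\mathcal P'(y_*)=\Delta^2+B,\qquad B=\sum_{k=1}^3b_k(t,x)\cdot\nabla^k,\qquad|b_k|\le C(\ell+|x|)^{k-4}.$$
For functions on $[-T,0)\times\mathbb R^d$, put
$$[v]=\sup_t\sum_{k=1}^3\ell^{k-\sigma}\|\nabla^kv(t)\|_\infty,\qquad\langle f\rangle=\sup_t\ell^{4-\sigma}\|f(t)\|_\infty.$$

**Lemma 5.** There are $\sigma\in(0,1)$ and $C$, independent of $T$, with the following property. There is a linear map $\mathcal G$ sending each continuous $f$ with $\langle f\rangle<\infty$ to a mild solution $v$ of
$$\partial_tv+\Delta^2v+Bv=f$$
with $[v]\le C\langle f\rangle$. This solution extends continuously to $t=0$, and $v(t)-v(-T)$ is uniformly bounded.

The initial value $v(-T)$ is chosen by $\mathcal G$.

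**Proof.** By scaling, take $T=1$. Let $\mathcal B$ be the Banach space of $C^3$ functions modulo constants, with norm $\sum_{k=1}^3\|\nabla^kv\|_\infty$. The kernel of $e^{-\Delta^2}$ is a Schwartz function; let $C_0$ be its $L^1$ norm. Since
$$\|\nabla^ke^{-t\Delta^2}f\|_\infty\le Ct^{-k/4}\|f\|_\infty,$$
Duhamel's formula solves the initial-value problem in $\mathcal B$ on compact subintervals of $[-1,0)$.

Fix $0<\lambda<1/C_0$. For the homogeneous equation, define
$$A:\ v(-1,\cdot)\mapsto v(-\lambda^4,\lambda\,\cdot).$$
The free evolution contributes to $A$ an operator of norm at most $C_0\lambda$.

The Duhamel term is compact. To see this, omit the last time interval of length $\delta$, and cut off the $b_k$ to $|x|\le R$. The error in operator norm is $O(\delta^{1/4}+R^{-1})$. The remaining operator maps the unit ball to functions whose derivatives up to order four are uniformly bounded and decay uniformly at infinity. It is compact by Arzelà–Ascoli.

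Consequently, the spectrum of $A$ in $\{|z|>C_0\lambda\}$ is discrete. Choose $\sigma\in(0,1)$ such that $\lambda^\sigma>C_0\lambda$ and the circle $|z|=\lambda^\sigma$ contains no spectrum. Let $P_{\rm in}$ and $P_{\rm out}$ be the spectral projections for its inside and outside. They preserve real functions.

By self-similarity, the inhomogeneous equation for $v_n=v(-\lambda^{4n},\lambda^n\cdot)$ takes the form
$$v_{n+1}=Av_n+g_n,\qquad\|g_n\|_{\mathcal B}\le C\lambda^{n\sigma}\langle f\rangle,$$
with $g_n$ linear in $f$. This recursion has the solution
$$v_n=\sum_{0\le k<n}A^{n-1-k}P_{\rm in}g_k-\sum_{k\ge n}A^{n-1-k}P_{\rm out}g_k,$$
and $\|v_n\|_{\mathcal B}\le C\lambda^{n\sigma}\langle f\rangle$. Start from the representative of $v_0$ that vanishes at the origin. Estimating on each rescaled time interval gives $[v]\le C\langle f\rangle$.

Finally, $\|f-Bv\|_\infty\le C\langle f\rangle|t|^{\sigma/4-1}$ is integrable in time. Duhamel's formula gives the last assertions. ∎

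**Proof of Theorem 1(b).** Choose $\chi\in C_c^\infty((-\frac34,\frac34)^d)$, even in each coordinate, with $\sum_{n\in\mathbb Z^d}\chi(\cdot+n)=1$. Define
$$\Pi v=\sum_{n\in\mathbb Z^d}(\chi v)(\cdot+n).$$
Then $\Pi v$ is periodic, $\Pi$ fixes periodic functions, and $\Pi v=v$ on $Q=[-\frac14,\frac14]^d$. Put
$$\mathcal E(v)=\Pi\big[\mathcal P(y_*)+\mathcal P'(y_*)v\big]-\mathcal P\big(\Pi[y_*+v]\big).$$

The fourth derivatives of $v$ cancel in this expression. It is also unchanged when a spatial constant is added to $v$. So undifferentiated factors of $v$ can be replaced by $v-v(t,0)$, which is bounded by $C\|\nabla v\|_\infty$ on $\operatorname{supp}\chi$.

Let $T\le1$ and let $[v]$ be bounded. We estimate $\mathcal E$ on a period cell.

- On $Q$, only terms at least quadratic in $v$ remain. They are $O(\ell^{2\sigma-4})$.
- Outside $Q$, all occurring values of $y_*$ and its derivatives are bounded, by (15). The terms independent of $v$ are $O(1)$, the linear terms are $O(\ell^{\sigma-3})$, and the others are $O(\ell^{2\sigma-4})$.

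Since $\mathcal E$ is polynomial in $v$, the corresponding difference estimates hold too. Thus, on the ball $\langle f\rangle\le1$, the map $f\mapsto\mathcal E(\mathcal Gf)$ has size and Lipschitz constant $O(T^{\sigma/4})$. For small $T$ it has a fixed point $f$, which is periodic.

Let $v=\mathcal Gf$ and $y=\Pi[y_*+v]$. Since $\Pi f=f=\mathcal E(v)$,
$$\partial_ty=-\Pi\big[\mathcal P(y_*)+\mathcal P'(y_*)v\big]+\mathcal E(v)=-\mathcal P(y).$$
The nonlinearity contains at most three derivatives of $y$, and these are bounded locally in time. Standard parabolic regularity shows that $y$ is smooth for $-T<t<0$. After decreasing $T$, the function $\rho=e^y$ is a smooth positive periodic solution on $[-T,0)$.

On the period cell, $y-y_*=\Pi v+(\Pi y_*-y_*)$. The first term is continuous up to $t=0$ by Lemma 5. The second vanishes on $Q$, and is continuous up to $t=0$ elsewhere by (15). This proves (b). Every step commutes with coordinate reflections, so $\rho$ is even in each coordinate. ∎

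**Proof of Theorem 1(c).** For the additional diffusion and drift, add
$$\vartheta(\Delta y+|\nabla y|^2)+\Delta V+\nabla V\cdot\nabla y,\qquad y=\Pi[y_*+v],$$
to $\mathcal E(v)$. This term and its Lipschitz constant in $[v]$ are $O(\ell^{-2})$, so the contraction argument is unchanged.

On $\mathbb R^d$, choose a smooth $\Phi$ that vanishes near $0$ and equals $-|x|$ for $|x|\ge1$. Use
$$y=y_*+\Phi+v,\qquad\mathcal E(v)=\mathcal P(y_*)+\mathcal P'(y_*)v-\mathcal P(y).$$
The same estimates give a fixed point. Since $\mathcal E(0)=O(1)$, it satisfies $\langle f\rangle\le CT^{1-\sigma/4}$. Hence $|\nabla v(-T)|\le CT^{3/4}\le\frac12$ for small $T$. As $v(t)-v(-T)$ is bounded, $\rho\le Ce^{-|x|/2}$ for $|x|\ge1$. ∎

## 6. Low dimensions

### 6.1. Why a restriction on the dimension is needed

For a smooth positive periodic solution of (1), the function $u=\sqrt\rho$ solves $u_t=-\Delta^2u+(\Delta u)^2/u$. Differentiating in time gives the known monotonicity of $\|u_t\|_{L^2}$ (see [MaSS]):
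$$\frac12\frac d{dt}\|u_t\|_{L^2}^2=-\Big\|\Delta u_t-\frac{\Delta u}{u}u_t\Big\|_{L^2}^2.$$

Since $\int(\Delta u)^2/u=\int u_t$, the function $\Delta^2u$ is bounded in $L^1$. The mean of $u$ is controlled by the mass. For $d\le3$, Fourier series then bound $u$ in $L^\infty$.

In any dimension, $\|u(t)-u(t/16)\|_{L^2}\le C|t|$ for $t<0$ near $0$. For a solution as in Theorem 1(b), the left side is at least $c|t|^{(d-\kappa)/8}$. Hence $0<\kappa\le d-8$.

### 6.2. Proof of Theorem 2

We combine a negative-power entropy with a first-order Lyapunov functional, following the strategy of [BF]. The functional is verified by systematic integration by parts, as in [JM06].

Local existence and uniqueness are standard. So is continuation while $\log\rho$ remains bounded in all Sobolev norms. Put
$$f=\frac{\alpha-1}{3}\log\rho,\qquad k=2-\frac3{\alpha-1}\in[-\tfrac52,2),\qquad f_i=\partial_x^if.$$
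The equation becomes $f_t=-e^{(k-2)f}\big(e^{(5-k)f}f_2\big)_{xx}$. Integration by parts gives
$$\frac d{dt}\int e^{-3f}=-3(5-k)\int f_2^2\le0.$$

With $A=f_3$, $B=f_1f_2$ and $E=f_1^3$, we also have
$$\frac d{dt}\int e^{2f}f_1^2=-2\int e^{5f}\big(A+(k+2)B+kE\big)\big(A+(5-k)B\big).$$
The product of the two brackets equals
$$\big(A+\tfrac72B+\tfrac32E\big)^2+\big(\tfrac{27}4-k^2\big)(B+E)^2+(k-3)(AE+3B^2+5BE)+(k^2-9)(BE+E^2).$$
After multiplication by $e^{5f}$, the last two terms are multiples of $(e^{5f}f_1^3f_2)_x$ and $(e^{5f}f_1^5)_x$. Since $k^2\le25/4$, the integral $\int e^{2f}f_1^2$ is nonincreasing. Therefore
$$\operatorname{osc}f\le\int|f_1|\le\Big(\int e^{2f}f_1^2\Big)^{1/2}\Big(\int e^{-3f}\Big)^{1/3}\le C.$$
Mass conservation now gives $c\le\rho\le C$, and hence $\|f_1\|_{L^2}\le C$.

For $n\ge2$ we have $\frac12\frac d{dt}\|f_n\|_{L^2}^2=\int f_{n+2}\,\partial_x^{n-2}f_t$. Here $\partial_x^{n-2}f_t+e^{3f}f_{n+2}$ is a linear combination of terms $e^{3f}f_{i_1}\cdots f_{i_q}$ with $q\ge2$, $i_l\ge1$ and $\sum i_l=n+2$. By the Hölder and Gagliardo–Nirenberg inequalities, each such term has $L^2$ norm at most
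$$C\,\|f_{n+2}\|_{L^2}^{\,1-\frac{q-1}{2(n+1)}}.$$
Young's inequality gives $\frac d{dt}\|f_n\|_{L^2}^2\le-c\|f_{n+2}\|_{L^2}^2+C_n$. All Sobolev norms stay bounded, so the solution is global. ∎
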